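\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title{\textbf{The Vassiliev invariants of knots of bounded genus}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much Vassiliev invariants of a given order can say about the Seifert genus of a knot. First, we prove that invariants of order at most $2\gamma$, with values in any abelian group, are determined by their values on knots of genus at most $\gamma$, and that no smaller genus suffices. Next we prove that every knot has the same invariants of order at most $n$ as a single knot of genus at most $n$. This is optimal up to a factor of two. Finally, knots of genus one already carry at least as many independent invariants of order at most $n$ as there are partitions of $n$.
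\end{abstract}

\section{Introduction}

A \textit{Vassiliev invariant of order at most $n$} is an invariant of oriented knots in $S^3$, with values in an abelian group, whose linear extension vanishes on $\K_{n+1}$. Here $\K=\K_0$ is the free abelian group on knot types, and $\K_m$ is the subgroup spanned by the resolutions of singular knots with $m$ double points. Two knots $K$ and $K'$ are \textit{$n$-equivalent} if $K-K'\in\K_{n+1}$, that is, if no invariant of order at most $n$ distinguishes them.

The coefficient $c_{2\gamma}$ of $z^{2\gamma}$ in the Conway polynomial has order $2\gamma$ and vanishes on knots of Seifert genus less than $\gamma$. So Vassiliev invariants bound the genus from below. This paper asks how strong such bounds can be. The question has a linear form: up to which genus can a nonzero invariant of order $n$ vanish identically? It also has a nonlinear form: how large a genus is needed to represent every $n$-equivalence class?

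Let $\G_\gamma\subseteq\K$ be the subgroup spanned by knots of genus at most $\gamma$. Our first result says that, in the linear form, no invariant of order at most $2\gamma$ does better than $c_{2\gamma}$.

\begin{thm}\label{thm1}
For every $\gamma\geq 0$ we have
$$\K=\G_\gamma+\K_{2\gamma+1}.$$
That is, a Vassiliev invariant of order at most $2\gamma$ which vanishes on all knots of genus at most $\gamma$ is zero. For $\gamma\geq1$ this fails if the genus is restricted to at most $\gamma-1$.
\end{thm}

The $n$-equivalence classes form an abelian group under connected sum \cite{gus94,hab00,sta98}, and Theorem~\ref{thm1} provides generators for it.

\begin{coro}\label{coro1}
The group of $n$-equivalence classes is generated by knots of genus at most $\lceil n/2\rceil$.
\end{coro}

This group is infinite for $n\geq2$, and the genus is additive under connected sum. Hence Corollary~\ref{coro1} gives no uniform bound for the genus of a representative. Our second and main result gives one.

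\begin{thm}\label{thm2}
Every knot is $n$-equivalent to a knot of genus at most $n$.
\end{thm}

\begin{rmq}
Two gaps remain. Every knot which is $2\gamma$-equivalent to the torus knot $T(2,2\gamma+1)$ has $c_{2\gamma}=1$, so the best bound in Theorem~\ref{thm2} lies between $\lfloor n/2\rfloor$ and $n$. We do not determine it. In the linear form, Theorem~\ref{thm1} gives the exact answer $n/2$ for even $n$, while for odd $n$ it leaves the two values $(n\pm1)/2$.
\end{rmq}

Realization problems of this kind have been solved for several other geometric properties. Stanford \cite{sta96} showed that every $n$-equivalence class contains alternating knots. Ng \cite{ng98} showed that every class with vanishing Arf invariant contains a ribbon knot. Ohyama, Taniyama and Yamada \cite{oty02} showed that every class contains a knot of unknotting number one. Birman and Trapp \cite{bt98} studied the linear question for the braid index. For the genus, earlier work has mostly produced obstructions. Besides the Conway polynomial there is Ohtsuki's bound on the degree of the $2$-loop polynomial \cite{oht07}. We know of no earlier upper bound, linear in $n$, for the genus needed to represent every class.

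Our proofs use several existing ideas. Braid commutators were introduced into this subject by Stanford \cite{sta96}, and commutators on the bands of a Seifert surface were studied by Kalfagianni and Lin \cite{kl98}. Alternating sums over disjoint modifications go back to Gusarov \cite{gus94} and Ohyama \cite{ohy95}. The pairing of legs on dual bands in Lemma~\ref{word_lem} is an elementary integral counterpart of the contraction formula of Garoufalidis and Rozansky \cite{gr04}. The new points are the handle count in Section~\ref{section3} and the chain of handles in Section~\ref{section4}. The chain allows arbitrarily many modifications of one surface without their interfering in low order.

Our last result concerns growth. Stoimenow \cite{sto01} proved that knots of bounded \textit{canonical} genus lie in finitely many twist families, so the number of independent invariants of order at most $n$ on them is polynomial in $n$. The Seifert genus behaves differently.

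\begin{thm}\label{thm3}
The restrictions to knots of genus at most one of the rational Vassiliev invariants of order at most $n$ span a space of dimension at least $p(n)$, the number of partitions of $n$.
\end{thm}

\textbf{Outline of the paper}
\begin{enumerate}
\item[-] In Section~\ref{section2} we recall Jacobi diagrams over $\Z$ and put them in a normal form (Lemma~\ref{reduced_lem}). We then define moves on the bands of a standard surface and compute their effect on its boundary (Lemmas~\ref{symbol_lem}, \ref{word_lem} and \ref{cancel_lem}).
\item[-] In Section~\ref{section3} we cut a diagram at its legs and distribute the cuts among the handles. This proves Theorem~\ref{thm1} and Corollary~\ref{coro1}.
\item[-] In Section~\ref{section4} we link the handles into a chain, show that suitable moves act independently (Proposition~\ref{independent_prop}), and deduce Theorem~\ref{thm2}.
\item[-] In Section~\ref{section5} we prove Theorem~\ref{thm3} and state a conjecture.
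\end{enumerate}

\section{A band version of the Vassiliev filtration}\label{section2}

All three theorems are proved by modifying the bands of a fixed surface and identifying the change of its boundary with a Jacobi diagram. This section sets up that correspondence. Coefficients are integers until Section~\ref{section5}.

\subsection{Review of Jacobi diagrams}

A \textit{Jacobi diagram} on an oriented $1$-manifold is a uni-trivalent graph with a cyclic order at each trivalent vertex. Its univalent vertices, the \textit{legs}, lie on the manifold, and every component has a leg. The \textit{degree} is half the number of vertices. The words ``component'' and ``connected'' refer to the graph alone.

We take diagrams modulo the STU relation. The AS and IHX relations follow from STU, and every diagram is an integer combination of chord diagrams \cite[Theorem 6]{bn95}; the proof there involves no division. Let $\A_m$ be the group of diagrams of degree $m$ on a circle, modulo STU and diagrams with an isolated chord. Sending a chord diagram to a singular knot which realizes it defines a surjection
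$$\varphi\colon\A_m\longrightarrow\K_m/\K_{m+1}.$$

We describe the way in which loose ends are attached to an arc of the circle by a word in these ends. In this notation STU says that $[u,v]=uv-vu$ joins $u$ and $v$ at a new trivalent vertex whose third edge is attached to the arc. Thus a product of $k$ Lie monomials describes a diagram with $k$ legs on the arc.

Let $\Pm_m\subseteq\A_m$ be the subgroup generated by connected diagrams. We need the following form of the theorem of Gusarov, Habiro and Stanford.

\begin{prop}\emph{\cite{gus94,hab00,sta98}}\label{ghs_prop}
Let $m\geq1$, and let $K$ and $K'$ be knots with $K-K'\in\K_m$. Then the class of $K-K'$ in $\K_m/\K_{m+1}$ belongs to $\varphi(\Pm_m)$.
\end{prop}

\begin{proof}
The main theorem of \cite{sta98} states that $K'$ and $K$ are the closures of braids $b$ and $xb$, where $x$ lies in the $m$th term of the lower central series of a pure braid group. Let $I$ be the augmentation ideal of the group ring of that group, and let $A_{ij}$ be the standard generators. Elements of $I^k$ are combinations of resolved singular braids with $k$ double points, and $A_{ij}-1$ corresponds to a chord. Modulo $I^{m+1}$, the element $x-1$ is an integer combination of $m$-fold brackets of the $A_{ij}-1$. By STU, an iterated bracket of chords is a combination of connected diagrams.
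\end{proof}

A \textit{tripod} is a tree with three legs. A \textit{hair} on an edge of a graph is an additional edge joining an interior point of that edge to a leg.

\begin{defn}
A connected diagram is \emph{reduced} if it is a tripod, or if it is obtained as follows. Take a connected trivalent graph of first Betti number $g$ and a spanning tree, and put hairs on the $g$ edges outside the tree. For $g=1$ we take a circle, regarded as a single edge outside the tree. A diagram is \emph{reduced} if all its components are.
\end{defn}

A component of the second kind with $h$ hairs has degree $h+g-1$. The next lemma is an integral version of the usual description of hairs as cohomology classes of a graph, as in \cite{mo07,kup26}.

\begin{lem}\label{reduced_lem}
Let $X$ be a diagram on the circle with $h$ legs and $c$ components. Modulo diagrams with fewer than $h$ legs,
\begin{enumerate}
\item[(i)] $X$ does not depend on the order of its legs;
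\item[(ii)] $X$ is an integer combination of reduced diagrams with $h$ legs and $c$ components.
\end{enumerate}
If $X$ is connected, the diagrams with fewer legs can be taken connected.
\end{lem}

\begin{proof}
Statement (i) is the STU relation. If $X$ has a chord component, (i) lets us isolate the chord, and $X$ vanishes modulo fewer legs.

Suppose two legs are adjacent to the same vertex $v$, and the third edge at $v$ leads to a trivalent vertex $w$. Apply IHX to the edge $vw$. This writes $X$ as the difference of two diagrams, in which these two legs are hairs on the path formed by the other edges at $w$, in the two possible orders. The two diagrams differ only by an exchange of legs on the circle. By (i), $X$ again vanishes modulo fewer legs.

In the remaining case every component is a tripod, a circle with hairs, or a trivalent graph with hairs. In each trivalent graph choose a rooted spanning tree. By IHX, a hair next to a vertex can be moved across that vertex, giving a signed sum of hairs on the other two half-edges. Push the hairs on the tree away from the root in this way until all have left the tree. This proves (ii). The relations used preserve connectedness.
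\end{proof}

\begin{lem}\label{tree_lem}
A connected diagram $D$ on a $1$-manifold is an integer combination of trees of the same degree. Each of these trees has legs on exactly the same components of the manifold as $D$.
\end{lem}

\begin{proof}
Suppose $D$ has a cycle. Choose a shortest path from a leg to a vertex $w$ which lies on a cycle. If the path has an interior vertex, use IHX to slide the branch at its last interior vertex across $w$. In both resulting diagrams the path is shorter and $w$ still lies on a cycle. So we may assume that the leg is adjacent to $w$. Now STU at this leg gives two connected diagrams with smaller first Betti number, and it replaces the leg by two legs on the same component. We conclude by induction.
\end{proof}

\subsection{The diagrams associated to moves on a surface}

Let $H$ be a once-punctured unknotted torus, viewed as a disc with two bands whose cores are a meridian and a longitude. Let $\Sigma_\gamma\subset S^3$ be the boundary connected sum of a disc with copies $H_1,\dots,H_\gamma$ of $H$, called the \textit{handles}. The bands of $H_i$ are denoted by $a_i$ and $b_i$, and are said to be \textit{dual}. We orient the cores so that, on $H_i$, the boundary runs along the bands in the order $a_ib_ia_i^{-1}b_i^{-1}$.

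The core of each band $c$ bounds a compressing disc $\Delta_c$ for $\Sigma_\gamma$. We choose these discs disjoint, except that dual discs share the point where their boundaries cross.

Consider a ball $W$ which meets $\Sigma_\gamma$ in finitely many \textit{strips}, each a segment of a band. We require that $W$ be disjoint from $\Delta_c$ unless it meets the band $c$. We identify $W$ with $D^2\times[0,1]$ so that the strips are vertical and oriented upwards. Such balls exist for any prescribed strips: take a thin neighbourhood of a tree which joins the strips in the complement of $\Sigma_\gamma\cup\bigcup_c\Delta_c$, which is connected. By general position, any number of them can be chosen disjoint.

\begin{defn}
A \emph{move} is one of the following modifications in such a ball $W$.
\begin{enumerate}
\item[$\bullet$] A \emph{twist}. There is one strip, and it receives a full twist of either sign. The degree of the move is $1$.
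\item[$\bullet$] A \emph{tree move}. Let $T$ be a tree diagram on the bands with legs $0,1,\dots,d$, and put one strip at each leg. Rooted at the leg $0$, the tree defines a Lie monomial in the letters $1,\dots,d$. Let $x$ be the corresponding iterated commutator of the pure braids $A_{01},\dots,A_{0d}$. The strips are replaced by untwisted ribbons following $x$ or $x^{-1}$. The degree of the move is $d$.
\end{enumerate}
A \emph{system} is a finite set of moves with disjoint balls. Its degree is the sum of the degrees of its moves.
\end{defn}

Every move becomes trivial when one of its strips is deleted. Indeed, each $A_{0j}$ occurs exactly once as an entry of the commutator $x$.

For a system $\M$, let $K(\M)$ be the boundary of the surface obtained by performing all moves of $\M$. This knot has genus at most $\gamma$. Put
$$[\N]=\sum_{\N'\subseteq\N}(-1)^{|\N\setminus\N'|}K(\N')\in\G_\gamma .$$
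By M\"obius inversion,
\begin{equation}\label{expansion_eq}
K(\M)=\sum_{\N\subseteq\M}[\N].
\end{equation}

A \textit{band diagram} is a Jacobi diagram on the cores of the bands, together with a set of \textit{twisted} bands which carry no legs. Each twisted band adds $1$ to the degree. For a band diagram $D$ of degree $m$, define $\partial D\in\A_m$ as follows. Sum over all ways of moving each leg to one of the two sides of its band, with a factor $-1$ for the side which the boundary traverses backwards. Then join the two sides of each twisted band by a chord. Doubling a strand and reversing its orientation both respect STU, so $\partial$ does too.

\begin{lem}\label{symbol_lem}
Let $\N$ be a system of degree $m$.
\begin{enumerate}
\item[(i)] We have $[\N]\in\K_m$.
\item[(ii)] Suppose that each band with a twist meets no other move of $\N$, and let $D$ be the band diagram formed by the trees and twists of $\N$. Then the class of $[\N]$ modulo $\K_{m+1}$ is $\pm\varphi(\partial D)$. Inverting the braid of one tree move reverses the sign.
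\item[(iii)] For every band diagram $D$ of degree $m$ on $\Sigma_\gamma$, the class $\varphi(\partial D)$ is represented by an element of $\G_\gamma\cap\K_m$.
\end{enumerate}
\end{lem}

\begin{proof}
For a tree move of degree $d$, the element $x^{\pm1}-1$ lies in $I^d$. Modulo $I^{d+1}$ it is plus or minus the Lie monomial of $T$ evaluated on the $A_{0j}-1$. By STU, the associated combination of chord diagrams is $\pm T$.

A crossing change between two ribbons is a sequence of four crossing changes between their sides. The sign of each is determined by the orientations of the two sides, as in the definition of $\partial$. A twist is one crossing change between the two sides of a band. Since the balls are disjoint, these contributions multiply, which gives (i) and (ii).

For (iii), expand $D$ into chord diagrams and realize each chord by a tree move of degree one.
\end{proof}

The diagram $\partial D$ can be computed one handle at a time. Let $u_1,\dots,u_p$ be the legs on $a_i$ and $v_1,\dots,v_q$ the legs on $b_i$, in order. If $a_i$ is twisted, write $\alpha,\alpha'$ for the ends of its chord, and similarly $\beta,\beta'$ for $b_i$.

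\begin{lem}\label{word_lem}
A handle without legs or twists contributes nothing to $\partial D$. In the following cases the contribution of $H_i$ is as indicated.
\begin{enumerate}
\item[(i)] If $p=q=1$, it is $[u_1,v_1]$. This is an edge joining $u_1$ to $v_1$, with one hair.
\item[(ii)] If $p=q\geq1$, it is $\sum_{\sigma\in S_p}\prod_j[u_j,v_{\sigma(j)}]$, plus terms with fewer than $p$ legs.
\item[(iii)] If $p=2$ and $b_i$ is twisted, it is $[u_1,[u_2,\beta]]\,\beta'$. This is an edge joining $u_1$ to $u_2$, with two hairs.
\item[(iv)] If both bands are twisted, it is a tripod.
\end{enumerate}
\end{lem}

\begin{proof}
Work in the free associative ring on the letters, modulo monomials with a repeated letter. Put $U=(1+u_1)\cdots(1+u_p)$ and $V=(1+v_1)\cdots(1+v_q)$. When there are no twists, the definition of $\partial$ says that the contribution is the part of $UVU^{-1}V^{-1}$ which contains every letter.

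For Lie monomials $L$ and $L'$, the inverse of $1+L$ is $1-L$, and the group commutator of $1+L$ and $1+L'$ is $1+[L,L']$. This gives (i). It also shows that
$$UVU^{-1}V^{-1}=\prod_{j,k}\bigl(1+[u_j,v_k]\bigr)\cdot\prod_L(1\pm L),$$
where each $L$ has length at least three. If $p=q$, a term which contains all $2p$ letters and involves some $L$ has fewer than $p$ factors. This gives (ii).

In (iii) the contribution is the part of $U\beta U^{-1}\beta'$ containing $u_1$ and $u_2$, which is the stated word. In (iv) it is
$$\alpha\beta\alpha'\beta'=\alpha[\beta,\alpha']\beta'+\alpha\alpha'\beta\beta'.$$
The first term is a tripod, and the second has an isolated chord.
\end{proof}

The last lemma of this section is an exact identity in $\K$.

\begin{lem}\label{cancel_lem}
Let $c$ and $c'$ be dual bands, and let $\N$ be a system in which no move meets $c$. Removing from $\N$ a move which meets $c'$ does not change $K(\N)$. In particular, $[\N]=0$ if such a move exists.
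\end{lem}

\begin{proof}
Let $H_i$ be the handle containing $c$ and $c'$. No ball of $\N$ meets $\Delta_c$, so $\Delta_c$ is still a compressing disc after the moves. Compressing along it turns the modified handle into a disc, attached to the rest of the surface along an arc. Hence $K(\N)$ is isotopic to the boundary of the surface from which this handle has been deleted.

On that surface a move which meets $c'$ has lost a strip, so it is trivial. This proves the first claim. The same argument applies to every subsystem of $\N$, so the terms of $[\N]$ cancel in pairs.
\end{proof}

\section{A spanning set of small genus for the Vassiliev quotients}\label{section3}

Here we prove Theorem~\ref{thm1}. The point is that Lemma~\ref{word_lem} produces two hairs from one handle. We first count the handles needed for a reduced diagram, and then assemble them.

\begin{prop}\label{onto_prop}
If $m\leq2\gamma$, then $\A_m$ is generated by the elements $\partial D$, where $D$ is a band diagram of degree $m$ on $\Sigma_\gamma$.
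\end{prop}

\begin{proof}
Let $X$ be a diagram of degree $m$ with $h$ legs and $c$ components. We argue by induction on $(h,c)$, ordered lexicographically. By Lemma~\ref{reduced_lem} we may assume that $X$ is reduced.

\textit{Counting the handles.} On each edge of $X$, group the hairs into adjacent pairs. If their number is odd, one \textit{single} hair is left over. Allot one handle to each pair, one to each single hair, and one to each tripod.

A tripod has degree $2$ and uses one handle. Consider another component, of degree $m'$, with $h'$ hairs, first Betti number $g$, and $s$ single hairs. Only $g$ edges carry hairs, so $s\leq g$. The component uses $(h'+s)/2$ handles, and $m'=h'+g-1$. It therefore uses at most $m'/2$ handles if $s<g$, and exactly $(m'+1)/2$ if $s=g$. In the second case we call the component \textit{odd}. An odd component has at least one single hair.

Group the odd components in couples, leaving at most one aside. In each couple, let one single hair of each of the two components share a handle. This saves one handle per couple, so the total is at most $(m+1)/2$. The total is an integer and $m\leq2\gamma$, so $\gamma$ handles are enough.

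\textit{Constructing the band diagram.} Define $D$ as follows, where $H_i$ denotes in each case the allotted handle.
\begin{enumerate}
\item[-] For a pair of hairs, delete the two hairs and the segment between them. Attach the two loose ends to $a_i$, and twist $b_i$.
\item[-] For a single hair, delete the hair and its trivalent vertex. Attach one loose end to $a_i$ and the other to $b_i$.
\item[-] For a tripod, delete it and twist both $a_i$ and $b_i$.
\end{enumerate}
By Lemma~\ref{word_lem}, each unshared handle restores exactly what was deleted, up to sign. A shared handle contributes
$$[u_1,v_1][u_2,v_2]+[u_1,v_2][u_2,v_1]$$
plus terms with fewer legs, where $u_j$ and $v_j$ are the loose ends in the $j$th component of the couple. The first term restores the two hairs. The second reconnects the ends crosswise. Each of the two components was cut on an edge outside its spanning tree, so it remains connected after that cut. The second term therefore merges them into one component.

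It follows that $\partial D$ is the sum of $\pm X$, with its legs possibly reordered, of diagrams with $h$ legs and fewer than $c$ components, and of diagrams with fewer than $h$ legs. Lemma~\ref{reduced_lem}(i) and the induction hypothesis complete the proof.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm1}}}]
Proposition~\ref{onto_prop}, Lemma~\ref{symbol_lem}(iii) and the surjectivity of $\varphi$ give
$$\K_m\subseteq\G_\gamma+\K_{m+1}\qquad\mbox{for }0\leq m\leq2\gamma.$$
Hence $\K=\G_\gamma+\K_{2\gamma+1}$. For the last assertion, $c_{2\gamma}$ vanishes on $\G_{\gamma-1}$ and takes the value $1$ on $T(2,2\gamma+1)$.
\end{proof}

\begin{proof}[\textbf{\emph{Proof of Corollary~\ref{coro1}}}]
The map which sends a knot to its $n$-equivalence class is a Vassiliev invariant of order at most $n$ \cite{gus94,hab00}. Compose it with the quotient by the subgroup generated by knots of genus at most $\lceil n/2\rceil$. The composite is zero by Theorem~\ref{thm1}.
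\end{proof}

\section{Realization of $n$-equivalence classes on a chain of handles}\label{section4}

For Theorem~\ref{thm2} we need a single knot rather than a linear combination. All the moves must then be performed on the same surface, and their interactions could change invariants of low order. We prevent this by linking the handles in a chain. Next we show that the moves compatible with the chain produce all connected diagrams, and we finish by induction on the order.

Fix $n\geq2$ and work on $\Sigma_n$. For $1\leq i<n$, let $s_i$ be a tree move of degree one whose chord joins $b_i$ to $a_{i+1}$. We call the $s_i$ the \textit{chain moves}.

\begin{defn}
A move is \emph{admissible} if it has the following two properties.
\begin{enumerate}
\item[(a)] Whenever it meets $a_{i+1}$, with $1\leq i<n$, it also meets $b_i$.
\item[(b)] Its degree is strictly greater than the number of bands among $a_2,\dots,a_n$ that it meets.
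\end{enumerate}
A system is \emph{admissible} if it consists of $s_1,\dots,s_{n-1}$ together with admissible moves.
\end{defn}

Twists of $a_1$ and of $b_1$ are admissible. The chain moves satisfy (a), and they satisfy (b) with equality in place of strict inequality. For $1\leq h\leq n$ and $C\subseteq\{1,\dots,h-1\}$, put
$$S(h,C)=\{a_1,b_h\}\cup\bigcup_{i\in C}\{b_i,a_{i+1}\}.$$
Let $\mu$ be a tree move of degree $d$ which meets exactly the bands in $S(h,C)$. Its tree has at least $2|C|+2$ legs, so $d\geq2|C|+1$ and $\mu$ is admissible. Define
$$\N_\mu=\{\mu\}\cup\{s_i:\ 1\leq i<h,\ i\notin C\}.$$
This system has degree $d+h-1-|C|$, which we call the \textit{weight} of $\mu$. The following proposition says that the leading effect of $\mu$ does not depend on the other moves present.

\begin{prop}\label{independent_prop}
Let $\M$ be an admissible system. Let $\mu$ be as above, of weight $m$, with ball disjoint from those of $\M$. Then
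$$K(\M\cup\{\mu\})-K(\M)\equiv[\N_\mu]\pmod{\K_{m+1}}.$$
\end{prop}

\begin{proof}
By (\ref{expansion_eq}), the left side is the sum of the $[\N]$ over all $\N\subseteq\M\cup\{\mu\}$ containing $\mu$. Consider such an $\N$ with $[\N]\neq0$. By Lemma~\ref{cancel_lem}, if $\N$ meets a band, then it also meets the dual band.

The move $\mu$ meets $b_h$, so $\N$ meets $a_h$. If $h>1$, property (a) shows that $\N$ meets $b_{h-1}$, and therefore $a_{h-1}$. Continuing down the chain, we find that $\N$ meets all of $a_1,\dots,a_h$.

Call a band $a_{i+1}$ \textit{required} if $1\leq i<h$ and $i\notin C$. There are $h-1-|C|$ required bands. None is met by $\mu$, so each is met by another move of $\N$. The degree of any other move is at least the number of required bands that it meets. By (b), equality holds only for a chain move $s_i$ such that $a_{i+1}$ is required.

Hence $\N$ has degree at least $d+h-1-|C|=m$, with equality only when $\N=\N_\mu$. All the other terms lie in $\K_{m+1}$ by Lemma~\ref{symbol_lem}(i).
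\end{proof}

Let $R_m\subseteq\K_m/\K_{m+1}$ be the subgroup generated by the classes $[\N_\mu]$, where $\mu$ ranges over the tree moves of weight $m$ which meet exactly the bands of some $S(h,C)$.

\begin{lem}\label{generate_lem}
For $3\leq m\leq n$ we have $\varphi(\Pm_m)\subseteq R_m$.
\end{lem}

\begin{proof}
Let $X$ be a connected diagram of degree $m$ with $h$ legs. We use induction on $h$. By Lemma~\ref{reduced_lem} we may assume that $X$ is reduced. It is not a tripod, since $m\geq3$. So it has first Betti number $g\geq1$, and $h=m-g+1\leq n$.

Let $e_1,\dots,e_r$ be the edges which carry hairs, and let $k_j\geq1$ be the number of hairs on $e_j$. Put $h_0=0$ and $h_j=k_1+\dots+k_j$, so that $h_r=h$. Set $C=\{h_1,\dots,h_{r-1}\}$.

From each $e_j$ delete the hairs and the segment running from the first hair to the last. Attach the two loose ends to $a_{h_{j-1}+1}$ and $b_{h_j}$. The resulting band diagram $D$ is connected, because it contains the spanning tree (for $g=1$ it is a chord). It has degree $g+r-1$, and it has exactly one leg on each band of $S(h,C)$ and no other legs.

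Let $E$ be the union of the chords of the $s_i$ with $i<h$ and $i\notin C$. Then $D\sqcup E$ has exactly one leg on each band of $H_1,\dots,H_h$. By Lemma~\ref{word_lem}(i), each of these handles contributes one hair. The chords of $E$ join consecutive hairs into rows of lengths $k_1,\dots,k_r$. Therefore
$$\partial(D\sqcup E)=\pm X',$$
where $X'$ is $X$ with its legs reordered.

By Lemma~\ref{tree_lem}, $D$ is an integer combination of trees $T$ of degree $g+r-1$, each meeting exactly the bands of $S(h,C)$. A tree move $\mu$ on $T$ has weight
$$(g+r-1)+(h-1)-(r-1)=m.$$
By Lemma~\ref{symbol_lem}(ii), the class of $[\N_\mu]$ is $\pm\varphi(\partial(T\sqcup E))$. It follows that $\varphi(X')\in R_m$. Finally, $X-X'$ is a combination of connected diagrams with fewer legs, to which the induction hypothesis applies.
\end{proof}

We can now build the required knot.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm2}}}]
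Since $\A_1=0$, every knot is $1$-equivalent to the unknot. So let $n\geq2$, and let $K$ be a knot. For $m=2,\dots,n$ we construct an admissible system $\M_m$ on $\Sigma_n$ such that
$$K-K(\M_m)\in\K_{m+1}.$$

Let $k=c_2(K)$. The system $\M_2$ consists of the chain moves, one twist giving $a_1$ framing $1$, and $|k|$ twists giving $b_1$ framing $k$. No move meets $b_n$, so Lemma~\ref{cancel_lem} allows us to remove $s_{n-1}$. We then remove $s_{n-2},\dots,s_1$ in the same way. Thus $K(\M_2)$ is the boundary of $H_1$ with framings $1$ and $k$, whose Conway polynomial is $1+kz^2$. The group $\A_2$ is generated by the diagram of two crossing chords, on which $c_2$ takes the value $\pm1$. Hence $K-K(\M_2)\in\K_3$.

Suppose that $\M_{m-1}$ has been constructed, where $3\leq m\leq n$. By Proposition~\ref{ghs_prop} and Lemma~\ref{generate_lem}, the class of $K-K(\M_{m-1})$ lies in $R_m$. By Lemma~\ref{symbol_lem}(ii), the class of $[\N_\mu]$ depends, up to sign, only on the tree of $\mu$, and the sign can be chosen freely. So there are tree moves $\mu_1,\dots,\mu_t$ of weight $m$, of the kind considered above, such that
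$$K-K(\M_{m-1})\equiv[\N_{\mu_1}]+\dots+[\N_{\mu_t}]\pmod{\K_{m+1}}.$$
We may choose their balls disjoint from each other and from those of $\M_{m-1}$. Add these moves to $\M_{m-1}$ one at a time. The system stays admissible, so Proposition~\ref{independent_prop} applies at each step. The resulting system $\M_m$ satisfies $K-K(\M_m)\in\K_{m+1}$.

The knot $K(\M_n)$ is $n$-equivalent to $K$, and it bounds a surface of genus $n$.
\end{proof}

\section{Growth of Vassiliev invariants on knots of genus one}\label{section5}

In this section we apply Lemma~\ref{word_lem}(ii) to a single handle carrying many legs. This gives Theorem~\ref{thm3}. Coefficients are now rational, and we use two classical facts.
\begin{enumerate}
\item[$\bullet$] The map $\varphi\otimes\Q$ is an isomorphism \cite{kon93}.
\item[$\bullet$] Filter $\bigoplus_m\A_m\otimes\Q$ by the number of legs. The associated graded space is the space of diagrams with unordered legs and no chord components, modulo AS and IHX \cite[Theorem 8]{bn95}. Under disjoint union, this is the symmetric algebra on its connected part.
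\end{enumerate}

For $k\geq2$, let $\theta_k$ be a circle with two hairs, with $k-2$ digons inserted into one of its two arcs. It is connected and has degree $k$. It is nonzero, because the weight system of $\mathfrak{sl}_2$ sends $\theta_2$ to the Killing form and multiplies by a nonzero constant for each digon. Hence $\theta_2,\theta_3,\dots$ are algebraically independent.

\begin{proof}[\textbf{\emph{Proof of Theorem~\ref{thm3}}}]
Let $\lambda=(\lambda_1,\dots,\lambda_r)$ be a partition of $m$ into parts at least $2$. We define a band diagram $D_\lambda$ of degree $m$ on $\Sigma_1$. For each $j$, take an edge with $\lambda_j-2$ digons inserted, and attach both its ends to $a_1$. Then attach $r$ chords with both ends on $b_1$.

By Lemma~\ref{word_lem}(ii), $\partial D_\lambda$ has at most $2r$ legs. Its part with $2r$ legs is a sum over the bijections between the legs on $a_1$ and those on $b_1$. Every term has at most $r$ components. There are exactly $r$ components when each of the $r$ edges is closed up by one chord. This happens for $2^rr!$ bijections, and they all give the same oriented diagram. So the part of $\partial D_\lambda$ with $2r$ legs and $r$ components is
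$$\pm2^rr!\;\theta_{\lambda_1}\cdots\theta_{\lambda_r}.$$

Given a linear relation among the $\partial D_\lambda$, take the largest $r$ that occurs and look at the part with $2r$ legs and $r$ components. The algebraic independence of the $\theta_k$ shows that the relation is trivial. By Lemma~\ref{symbol_lem}(iii), the image of $\G_1\cap\K_m$ in $\K_m/\K_{m+1}$ therefore has rank at least $p(m)-p(m-1)$, where $p(-1)=0$. Summing over $0\leq m\leq n$, the image of $\G_1$ in $\K/\K_{n+1}$ has rank at least $p(n)$. This rank is the dimension in the statement.
\end{proof}

The factor of two between Theorems~\ref{thm1} and~\ref{thm2} has a visible source. In Section~\ref{section3} a twisted handle supplies two hairs. In Section~\ref{section4} each handle supplies only one, because the proof of Proposition~\ref{independent_prop} must pass through every handle of the chain. We expect that this loss can be avoided.

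\begin{conj}
Every knot is $2\gamma$-equivalent to a knot of genus at most $\gamma$.
\end{conj}

The case $\gamma=1$ is the first step in the proof of Theorem~\ref{thm2}. The conjecture would imply Theorem~\ref{thm1}.

\begin{thebibliography}{99}
\bibitem{bn95} D. Bar-Natan, On the Vassiliev knot invariants, \textit{Topology} 34 (1995), 423--472.
\bibitem{bt98} J. S. Birman and R. Trapp, Braided chord diagrams, \textit{J. Knot Theory Ramifications} 7 (1998), 1--22.
\bibitem{gr04} S. Garoufalidis and L. Rozansky, The loop expansion of the Kontsevich integral, the null-move and $S$-equivalence, \textit{Topology} 43 (2004), 1183--1210.
\bibitem{gus94} M. Gusarov, On $n$-equivalence of knots and invariants of finite degree, \textit{Adv. Soviet Math.} 18 (1994), 173--192.
\bibitem{hab00} K. Habiro, Claspers and finite type invariants of links, \textit{Geom. Topol.} 4 (2000), 1--83.
\bibitem{kl98} E. Kalfagianni and X.-S. Lin, Regular Seifert surfaces and Vassiliev knot invariants, preprint (1998).
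\bibitem{kon93} M. Kontsevich, Vassiliev's knot invariants, \textit{Adv. Soviet Math.} 16 (1993), 137--150.
\bibitem{kup26} G. Kuperberg, Odd Vassiliev invariants vanish at four loops, arXiv:2608.11334.
\bibitem{mo07} D. Moskovich and T. Ohtsuki, Vanishing of 3-loop Jacobi diagrams of odd degree, \textit{J. Combin. Theory Ser. A} 114 (2007), 919--930.
\bibitem{ng98} K. Y. Ng, Groups of ribbon knots, \textit{Topology} 37 (1998), 441--458.
\bibitem{oht07} T. Ohtsuki, On the 2-loop polynomial of knots, \textit{Geom. Topol.} 11 (2007), 1357--1475.
\bibitem{ohy95} Y. Ohyama, Vassiliev invariants and similarity of knots, \textit{Proc. Amer. Math. Soc.} 123 (1995), 287--291.
\bibitem{oty02} Y. Ohyama, K. Taniyama and S. Yamada, Realization of Vassiliev invariants by unknotting number one knots, \textit{Tokyo J. Math.} 25 (2002), 17--31.
\bibitem{sta96} T. Stanford, Braid commutators and Vassiliev invariants, \textit{Pacific J. Math.} 174 (1996), 269--276.
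\bibitem{sta98} T. Stanford, Vassiliev invariants and knots modulo pure braid subgroups, arXiv:math/9805092.
\bibitem{sto01} A. Stoimenow, Knots of genus one or on the number of alternating knots of given genus, \textit{Proc. Amer. Math. Soc.} 129 (2001), 2141--2156.
\end{thebibliography}

\end{document}
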